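\documentclass[11pt, reqno]{amsart}

\newtheorem{teo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\rr{\mathbb{R}}
\def\ob{\overline{\Omega}}

\begin{document}

\title[Decay for a viscous Hamilton-Jacobi equation]{A short proof of the decay estimates for a viscous Hamilton-Jacobi equation in a bounded domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benachour, D\u abuleanu-Hapca and Lauren\c cot proved that, for $p\in(1,2]$, classical solutions to $u_t-\Delta u=a|\nabla u|^p$ with zero Dirichlet data decay in $W^{1,\infty}(\Omega)$ at the rate of the heat semigroup. We give a proof which uses only the elementary maximum principle and the standard bounds for the linear heat equation. A change of unknown removes the gradient term and yields the stronger pointwise estimate $|u(t)|\le K_0\,e^{t\Delta}|u_0|$, from which the gradient estimate follows by a two-point comparison. The corresponding result for $p>2$ is recovered as well.
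\end{abstract}

\maketitle

\section{Introduction and main results}

This note is concerned with the decay, as $t\to\infty$, of the solutions to
\begin{equation}\label{P}
\left\{\begin{array}{lll}
u_t-\Delta u=a|\nabla u|^p &\mbox{in}& (0,\infty)\times\Omega,\\
u=0&\mbox{on}&(0,\infty)\times\partial\Omega,\\
u(0,\cdot)=u_0&\mbox{in}&\Omega.
\end{array}\right.
\end{equation}
Here $\Omega\subset\rr^N$ is a bounded open set of class $C^3$, $a\in\rr\setminus\{0\}$ and $p>1$. Convergence to zero of global solutions was studied by Souplet and Zhang \cite{SZ}. The sharp rate was found by Benachour, D\u abuleanu-Hapca and Lauren\c cot \cite{BDL}: the solution and its gradient decay as fast as for the heat equation. For $p\in(1,2)$ their proof has three parts. Convergence to zero is derived from half-relaxed limits and a strong comparison principle for viscosity solutions. The rate for small data comes from a contraction in a weighted space, and a gradient bound on finite time intervals is taken from \cite{BD}. The case $p=2$ is handled separately by the Cole-Hopf transformation. Porretta and Zuazua \cite{PZ} later obtained decay estimates for all $p>1$ by an approach based on gradient bounds; see the account in the introduction of \cite{MP}. Magliocca and Porretta \cite{MP} proved $L^\infty$ decay for $p<2$, with unbounded data and measurable coefficients, by truncations and energy estimates. Their method does not aim at a pointwise bound for the gradient.

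Our purpose is to give a short proof of the main result of \cite{BDL}. The sharp rate for $u$ is obtained directly, for data of any size and before anything is known about $\nabla u$. The results of \cite{BDL} for $p\le1$ are of a different nature and are not considered here.

\medskip

We write $Q_\infty=(0,\infty)\times\Omega$ and $d(x)=\mathrm{dist}(x,\partial\Omega)$. The space $C_0(\ob)$ consists of the continuous functions on $\ob$ which are zero on $\partial\Omega$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\Omega)$. The Dirichlet heat semigroup in $\Omega$ is denoted by $(e^{t\Delta})_{t\ge0}$, and $\lambda_1>0$ is the first Dirichlet eigenvalue of $-\Delta$.

\begin{defin}\label{def}
Let $\mathcal{C}$ be the set of functions in $C([0,\infty)\times\ob)\cap C^{1,2}(Q_\infty)$ which vanish on $[0,\infty)\times\partial\Omega$. A global classical solution to \eqref{P} is a function $u\in\mathcal{C}$ with $u(0)=u_0$ which satisfies the equation at every point of $Q_\infty$.
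\end{defin}

The following known facts describe the solutions to which the theorems apply.

\begin{prop}\label{exist}
Let $u_0\in C_0(\ob)$. Problem \eqref{P} has a unique global classical solution in each of the following cases:
\begin{itemize}
\item[(i)] $p\in(1,2]$ \cite{BD};
\item[(ii)] $p>2$, $a<0$ and $u_0\ge0$ \cite[Theorem~2.1]{CLS};
\item[(iii)] $p>2$, $a>0$, $u_0\ge0$ and $\|u_0\|_{C^1(\ob)}\le\eps_0$, where $\eps_0>0$ is given by \cite[Proposition~3.1]{S}. In this case that proposition also shows that $\nabla u$ is bounded in $Q_\infty$.
\end{itemize}
\end{prop}

Our main statement contains \cite[Theorem~1.2]{BDL}, which consists of \eqref{sup} and \eqref{grad} with a constant depending on $u_0$.

\begin{teo}\label{main}
Let $p\in(1,2]$, $a\in\rr\setminus\{0\}$, $u_0\in C_0(\ob)$, and let $u$ be the global classical solution to \eqref{P}. There are positive constants $K_0$ and $K$, depending only on $\Omega$, $a$, $p$ and $\|u_0\|_\infty$, such that for all $t>0$
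\begin{align}
|u(t)|&\le K_0\,e^{t\Delta}|u_0|\quad\mbox{in }\Omega,\label{point}\\
\|u(t)\|_\infty&\le K e^{-\lambda_1t},\label{sup}\\
\|\nabla u(t)\|_\infty&\le K(1+t^{-1/2})e^{-\lambda_1t}.\label{grad}
\end{align}
\end{teo}

The only outside input in the proof is the linear theory, which is also used in \cite{BDL}. For $f\in C_0(\ob)$, the function $e^{t\Delta}f$ belongs to $\mathcal{C}$, solves the heat equation, and is non-negative if $f$ is. Moreover, there is $C_0=C_0(\Omega)$ such that, for $t>0$,
\begin{equation}\label{lin}
\|e^{t\Delta}f\|_\infty\le C_0e^{-\lambda_1t}\|f\|_\infty,\qquad
\|\nabla e^{t\Delta}f\|_\infty\le C_0(1+t^{-1/2})e^{-\lambda_1t}\|f\|_\infty;
\end{equation}
see, e.g., \cite[Section~48]{QS}.

The proof rests on the inequality
\begin{equation}\label{key}
\xi^p\le r^{p-2}\xi^2+r^p,\qquad \xi\ge0,\quad r>0,\quad p\in(1,2],
\end{equation}
which holds because $\xi^p\le r^p$ if $\xi\le r$, while $\xi^{p-2}\le r^{p-2}$ if $\xi\ge r$. We use it with $\xi=|\nabla u|$ and $r=|u|$. As $r^{p-2}$ is integrable at the origin, the quadratic term is removed by a change of unknown which is comparable to the identity. What remains is $|u|^{p-1}|u|$, a linear term whose coefficient is integrable in time as soon as $u$ decays at \emph{some} exponential rate. Such a rate is provided by a paraboloid. Finally, \eqref{point} controls $u$ near the boundary, and this control is carried inside by a two-point comparison in which the nonlinearity cancels.

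The tools themselves are classical. Barriers such as that of Section~\ref{s2} are standard for this equation (compare \cite{SZ,PZ}). The change of unknown is the usual extension of the Cole-Hopf transformation to terms $g(u)|\nabla u|^2$, see \cite{KK}. The two-point method is due to Kruzhkov \cite{Kr}. We use the multidimensional version of Andrews and Clutterbuck \cite{AC1}, who also treat Dirichlet problems by first estimating $u$ near the boundary; sine profiles appear in their work on eigenvalues \cite{AC2}. Our contribution is the use of \eqref{key} to reach \eqref{point}, which we have not found in the literature, and the resulting arrangement of the proof.

\medskip

The same estimates give \cite[Theorem~1.3]{BDL}, with the comparison functions there taken to be multiples of $u_0$.

\begin{teo}\label{super}
Let $p>2$ and let $u_0\in C_0(\ob)\cap C^1(\ob)$ be non-negative, with $\|u_0\|_{C^1(\ob)}\le\eps_0$ if $a>0$. Then the global classical solution $u$ to \eqref{P} satisfies \eqref{sup} and \eqref{grad} for some $K>0$, and there are $c_1,c_2>0$ such that
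$$
c_1\,e^{t\Delta}u_0\le u(t)\le c_2\,e^{t\Delta}u_0,\qquad t\ge0.
$$
One may take $c_1=1$ if $a>0$ and $c_2=1$ if $a<0$.
\end{teo}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Convergence to zero at a rough rate}\label{s2}

The bounds on $u$ itself only require the inequality
\begin{equation}\label{ineq}
|u_t-\Delta u|\le b|\nabla u|^p\quad\mbox{in }Q_\infty,
\end{equation}
where $b>0$. Solutions to \eqref{P} satisfy it with $b=|a|$.

\begin{prop}\label{rough}
Let $p>1$ and let $u\in\mathcal{C}$ satisfy \eqref{ineq}, with $u(0)=u_0$. There are $A,\gamma>0$, depending only on $\Omega$, $b$, $p$ and $\|u_0\|_\infty$, such that $\|u(t)\|_\infty\le Ae^{-\gamma t}$ for $t\ge0$.
\end{prop}

\begin{proof}
Let $R=\max_{\ob}|x|$. Since $p>1$, we can fix $\eps>0$ with $b(2R\eps)^p<\eps$. Put
$$
A=\|u_0\|_\infty+\eps R^2,\qquad \gamma=\eps/A,\qquad \psi(t,x)=e^{-\gamma t}\left(A-\eps|x|^2\right).
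$$
Then $\psi\ge0$, $\psi(0)\ge|u_0|$ and, in $Q_\infty$,
$$
\psi_t-\Delta\psi\ge(2N\eps-\gamma A)e^{-\gamma t}\ge\eps e^{-\gamma t}>b|\nabla\psi|^p.
$$
A positive maximum of $\pm u-\psi$ over $[0,T]\times\ob$ would be attained in $(0,T]\times\Omega$. At such a point $|\nabla u|=|\nabla\psi|$, and so $\psi_t-\Delta\psi\le\pm(u_t-\Delta u)\le b|\nabla\psi|^p$, a contradiction. Hence $|u|\le\psi\le Ae^{-\gamma t}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{main} -- The sharp rate}\label{s3}

We first compare $u$ with the heat semigroup.

\begin{prop}\label{heat}
Let $p\in(1,2]$ and let $u\in\mathcal{C}$ satisfy \eqref{ineq}, with $u(0)=u_0$. Then \eqref{point} holds with a constant $K_0$ depending only on $\Omega$, $b$, $p$ and $\|u_0\|_\infty$.
\end{prop}

\begin{proof}
Let $A$ and $\gamma$ be as in Proposition~\ref{rough}, and set
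$$
\Phi(r)=\int_0^r\exp\left(\frac{b\,s^{p-1}}{p-1}\right)ds,\qquad \kappa=\Phi'(A),\qquad v=\Phi(|u|).
$$
We have $\Phi''(r)=br^{p-2}\Phi'(r)$ for $r>0$. Also $1\le\Phi'\le\kappa$ on $[0,A]$, so that $|u|\le v\le\kappa|u|$. On the open set where $u\ne0$, the function $v$ is of class $C^{1,2}$, and \eqref{ineq}, \eqref{key} and Proposition~\ref{rough} give
$$
v_t-\Delta v\le b\,\Phi'(|u|)\left(|\nabla u|^p-|u|^{p-2}|\nabla u|^2\right)\le b\kappa|u|^p\le\beta(t)\,v,
$$
where $\beta(t)=b\kappa A^{p-1}e^{-(p-1)\gamma t}$. Let $B(t)=\int_0^t\beta(s)\,ds$, and note that $B(\infty)<\infty$. The continuous function
$$
w=e^{-B(t)}v-\kappa\,e^{t\Delta}|u_0|
$$
is non-positive for $t=0$ and for $x\in\partial\Omega$. Wherever $w>0$ we have $u\neq0$, hence $w_t-\Delta w\le0$. Thus, for $\eta>0$, the function $w-\eta t$ has no positive maximum over $[0,T]\times\ob$, since at such a point we would have $w>0$ and $w_t-\Delta w\ge\eta$. Letting $\eta\to0$ we get $w\le0$, which gives \eqref{point} with $K_0=\kappa e^{B(\infty)}$.
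\end{proof}

The next step is valid for every exponent $p$.

\begin{prop}\label{two}
If a global classical solution $u$ to \eqref{P} satisfies \eqref{point} for some $K_0>0$, then it satisfies \eqref{sup} and \eqref{grad} with $K=2(1+\lambda_1)^{1/2}C_0K_0\|u_0\|_\infty$.
\end{prop}

\begin{proof}
We may assume that $u_0\not\equiv0$. For $t>0$ put
$$
m(t)=C_0K_0\|u_0\|_\infty e^{-\lambda_1t},\qquad \theta(t)=(1+\lambda_1)^{1/2}(1+t^{-1/2}).
$$
Since $e^{t\Delta}|u_0|$ vanishes on $\partial\Omega$, it follows from \eqref{point} and \eqref{lin} that
\begin{equation}\label{bdry}
|u(t,x)|\le m(t)\qquad\mbox{and}\qquad |u(t,x)|\le m(t)\theta(t)d(x).
\end{equation}
The first inequality implies \eqref{sup}. To prove \eqref{grad}, we introduce
$$
\omega(t,r)=2m(t)\sin(\theta(t)r),\qquad 0\le\theta(t)r\le\pi/2.
$$
We have $|\theta'|/\theta\le1/(2t)$, $\theta^2>\lambda_1+1/t$, and $0\le s\cos s\le\sin s$ on $[0,\pi/2]$. Therefore
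\begin{equation}\label{omega}
\omega_t\ge-\left(\lambda_1+\frac1{2t}\right)\omega>-4\theta^2\omega=4\omega_{rr}\qquad\mbox{for }0<\theta r\le\pi/2.
\end{equation}
Fix $T>0$. We claim that
$$
Z(t,x,y)=u(t,x)-u(t,y)-\omega(t,|x-y|)\le0
$$
on the set $D$ of points $(t,x,y)\in(0,T]\times\ob\times\ob$ with $\theta(t)|x-y|\le\pi/2$.

Suppose not. In $D$ we have $|x-y|\le\pi t^{1/2}/2$, so the uniform continuity of $u$ on $[0,T]\times\ob$ shows that $Z\le\frac12\sup_DZ$ for small $t$. Hence $Z$ attains a positive maximum at some $(t,x,y)\in D$. Clearly $r=|x-y|>0$. Next, $\theta r<\pi/2$, for otherwise $\omega=2m$ and $Z\le0$ by \eqref{bdry}. Finally, $x$ and $y$ lie in $\Omega$: if one of them were on $\partial\Omega$, then \eqref{bdry} and the inequality $s\le2\sin s$ on $[0,\pi/2]$ would give $u(t,x)-u(t,y)\le m\theta r\le\omega$.

We may thus differentiate $Z$ at this point. Choose an orthonormal basis $(e_i)$ of $\rr^N$ with $e_1=(x-y)/r$. The variations $(x+se_i,y+se_i)$ leave $|x-y|$ unchanged, so they yield
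$$
\nabla u(t,x)=\nabla u(t,y),\qquad \partial_i^2u(t,x)-\partial_i^2u(t,y)\le0\quad(1\le i\le N).
$$
The variation $(x+se_1,y-se_1)$ changes $r$ into $r+2s$ and yields
$$
\partial_1^2u(t,x)-\partial_1^2u(t,y)\le4\omega_{rr}.
$$
We add this last inequality to the previous ones with $i\ge2$. Since $Z_t\ge0$ and the gradient terms in \eqref{P} are equal at $x$ and $y$, we obtain
$$
\omega_t\le u_t(t,x)-u_t(t,y)=\Delta u(t,x)-\Delta u(t,y)\le4\omega_{rr},
$$
which contradicts \eqref{omega}. The claim follows. As $T$ is arbitrary and $\omega\le2m\theta r$, letting $y\to x$ gives $|\nabla u(t,x)|\le2m(t)\theta(t)$ in $Q_\infty$, which is \eqref{grad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition~\ref{heat} with $b=|a|$, and then Proposition~\ref{two}.
\end{proof}

\begin{rem}
The argument applies to any solution in the sense of Definition~\ref{def}. It uses neither uniqueness, nor the Duhamel formula, nor any regularity of $\nabla u$ up to the boundary.
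\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{super}}

As in \cite{BDL}, a gradient bound reduces this case to a quadratic one. Put $h(t)=e^{t\Delta}u_0$ and $M=\|u_0\|_\infty$, so that $0\le h\le M$. We use the comparison principle for a subsolution $u_1\in\mathcal{C}$ and a supersolution $u_2\in\mathcal{C}$ to \eqref{P}. It holds because $\nabla u_1=\nabla u_2$ at any positive maximum of $u_1-u_2-\eta t$, $\eta>0$.

Let first $a>0$. Then $h$ is a subsolution, so $u\ge h$. By Proposition~\ref{exist}~(iii) there is $L>0$ with $|\nabla u|\le L$ in $Q_\infty$, whence $|u_t-\Delta u|\le aL^{p-2}|\nabla u|^2$. Proposition~\ref{heat}, applied with the exponent $2$, gives $u\le K_0h$.

Let now $a<0$. Comparison with $0$ and with $h$ gives $0\le u\le h$. For the lower bound, note that $|\nabla h|\le L$ in $Q_\infty$ for some $L>0$. For $t\ge1$ this follows from \eqref{lin}, and for $t\le1$ from the fact that the Dirichlet Laplacian generates an analytic semigroup in $C_0(\ob)\cap C^1(\ob)$ \cite[Theorem~3.1.25]{Lu}. Choose $\delta>0$ with $\delta e^M\le1$ and $|a|(\delta e^M)^{p-1}L^{p-2}\le1$, and put $z=\delta(e^h-1)$. Then $z\in\mathcal{C}$, $z(0)\le\delta e^Mu_0\le u_0$ and
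$$
z_t-\Delta z=-\delta e^h|\nabla h|^2\le-|a|\left(\delta e^h|\nabla h|\right)^p=a|\nabla z|^p.
$$
Hence $u\ge z\ge\delta h$.

In both cases \eqref{point} holds, and Proposition~\ref{two} gives \eqref{sup} and \eqref{grad}. \qed

\end{document}
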